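# The Stable Manifold Theorem for Cocycles and Stochastic Partial Differential Equations without Fréchet Differentiability or Compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammed, Zhang and Zhao constructed local stable and unstable manifolds at a hyperbolic stationary point of a compact $C^{k,\epsilon}$ cocycle. We prove a *local stable manifold theorem* (Theorem 2.1) for cocycles that need not be compact, Fréchet differentiable, or even continuous in the norm of the state space. Differentiability is required only at the stationary point, and only in a weaker norm. The lost regularity is recovered from inequalities of Lasota–Yorke type whose contraction rate is controlled only on average. The manifolds are $C^{k,\epsilon}$ if the cocycle is $C^{k,\epsilon}$ with loss of derivatives. Applications include quasilinear hyperbolic spde's, and reaction-diffusion equations with no restriction linking growth to dimension (Theorems 4.1, 4.2). The tempered Hölder bound that remains among the hypotheses is shown to be necessary (Theorem 5.1).

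## 1. Introduction. The Lyapunov spectrum of a stationary trajectory

In [M-Z-Z, Theorem 2.1], Ruelle's stable manifold theorem [Ru] is extended to perfect cocycles in continuous time. The cocycle acts on a Hilbert space, is compact and $C^{k,\epsilon}$, and its $C^{k,\epsilon}$ norm near the stationary point has an integrable logarithm. Later theorems allow Banach spaces and quasi-compact derivatives (Lian and Lu [L-L]), or fields of Banach spaces (Ghani Varzaneh and Riedel [G-R]); see also [C-D-L-S]. In all of these, the non-linear remainder has a small Lipschitz constant near the stationary point, *in the norm of the state space*. This excludes equations that lose derivatives. Already for the inviscid Burgers equation, the solution map on $H^s$ is not Hölder continuous [K].

Our objective is to remove this requirement. The resulting theorem contains the $C^{k,\epsilon}$ theorem of [M-Z-Z] and applies to damped symmetric hyperbolic systems with multiplicative noise. It also proves the conjecture in Remark (ii) after Theorem 4.3 of [M-Z-Z], under an additional local Hölder condition on the derivative of the reaction term.

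Two of the ideas are borrowed. Keller and Liverani [K-L] combined weak-norm smallness with a Lasota–Yorke inequality to perturb linear operators; see [Cr] for linear cocycles. Zumbrun [Z] used damping estimates to recover derivatives when constructing invariant manifolds of deterministic equilibria; see also [L-Z]. Here the cocycle is non-linear, the hyperbolicity is non-uniform, and the constants are unbounded along the trajectory.

Let $(\Omega,\mathcal F,\mathbb P)$ be a Lebesgue probability space with a measurable $\mathbb P$-preserving flow $(\theta_t)_{t\in\mathbb R}$. We assume that $\theta_1$ is ergodic. This holds for the Wiener shift, and for any ergodic flow after a change of the time unit [P-S]. As in [M-Z-Z], a statement holds *perfectly in $\omega$* if it holds on an event of probability one that is invariant under every $\theta_t$.

**Definition 1.1.** A *perfect cocycle* on a space $X$ is a family of maps with $U(0,\cdot,\omega)=\mathrm{id}$ and
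$$U(t+s,\cdot,\omega)=U(t,\cdot,\theta_s\omega)\circ U(s,\cdot,\omega),\qquad s,t\ge0.$$
Orbits are allowed to have finite lifetimes. A random variable $Y$ is a *stationary point* if $U(t,Y(\omega),\omega)=Y(\theta_t\omega)$ for all $t\ge0$ and all $\omega$. The *centered cocycle* is
$$Z(t,x,\omega):=U(t,Y(\omega)+x,\omega)-Y(\theta_t\omega).$$

**Definition 1.2.** A random variable $b\ge1$ is *tempered* if $\sup_{t\in\mathbb R}e^{-\delta|t|}b(\theta_t\omega)<\infty$ a.s. for every $\delta>0$. It is *tempered along $\mathbb Z$* if this holds with $t\in\mathbb Z$.

Integrability of $\sup_{0\le t\le1}\log b\circ\theta_t$ implies that $b$ is tempered. We will also use *Tanny's dichotomy* [A, Proposition 4.1.3]: if $f\ge0$ is measurable and $f(\theta_n\omega)=O(|n|)$ a.s. in one direction of time, then $f(\theta_n\omega)=o(|n|)$ a.s. in both.

**Theorem 1.1** (Multiplicative ergodic theorem [G-Q, Theorem 2.10]; see also [Le]). *Let $T$ be a strongly measurable linear cocycle on a separable Banach space $E$, with $\log^+\|T(1,\cdot)\|$ integrable. Let $\kappa_T$ be the a.s. exponential growth rate of the measure of non-compactness of $T(n,\omega)$. The Lyapunov exponents above $\kappa_T$ are non-random, have finite multiplicities, and can accumulate only at $\kappa_T$.*

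*If $\gamma>\kappa_T$ is not an exponent, there is a.s. a measurable splitting $E=\mathcal U(\omega)\oplus\mathcal S(\omega)$, with projections tempered along $\mathbb Z$, such that*
$$T(1,\omega)\mathcal U(\omega)=\mathcal U(\theta_1\omega),\qquad T(1,\omega)\mathcal S(\omega)\subseteq\mathcal S(\theta_1\omega).$$
*The finite-dimensional space $\mathcal U$ is the sum of the Oseledec spaces with exponents above $\gamma$. Vectors in $\mathcal S$ have growth rate at most the largest exponent in $(\kappa_T,\gamma)$, or at most $\kappa_T$ if there is none.*

## 2. The non-linear ergodic theorem with loss of regularity

Let $(X,\|\cdot\|)$ and $(E,|\cdot|)$ be separable Banach spaces, with $X$ a dense subspace of $E$. Let $|\cdot|_w$ be a further norm on $E$, and suppose that
$$|\cdot|_w\le|\cdot|\le\|\cdot\|.$$
We assume that the closed unit balls of $X$ and $E$ are $|\cdot|_w$-closed in $E$. This is automatic if both spaces are reflexive, or if the three norms agree.

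Let $Z$ be a centered cocycle on $X$, and $T$ a strongly measurable perfect linear cocycle on $E$. Let $0<a\le b$ be random variables, with $\log a$ integrable and $b$ tempered. Put $a(1,\omega):=a(\omega)$, and $a(t,\omega):=b(\omega)$ for $t<1$.

We assume, perfectly in $\omega$, that for $0\le t\le1$ the map $F:=Z(t,\cdot,\omega)$ is defined on the ball $\|x\|\le1/b(\omega)$, and that the following hold on this ball.

**(H0)** $|T(t,\omega)v|_w\le b(\omega)|v|_w$ for all $v\in E$. The operator norms of $T(1,\cdot)$ for $|\cdot|$ and for $|\cdot|_w$ have integrable $\log^+$.

**(H1)** $\|F(x)\|\le a(t,\omega)\|x\|+b(\omega)|x|$.

**(H2)** $|F(x)-F(y)|\le a(t,\omega)|x-y|+b(\omega)|x-y|_w$.

**(H3)** $|F(x)-F(y)-T(t,\omega)(x-y)|_w\le b(\omega)(\|x\|+\|y\|)^\alpha|x-y|$, for a fixed $\alpha\in(0,1]$.

The next hypothesis, with $k\ge1$ and $\epsilon\in(0,1]$, is needed only for higher smoothness.

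**(H4)** There are norms $|\cdot|=|\cdot|_0\le\dots\le|\cdot|_k\le\|\cdot\|$ on $X$ such that, for $1\le i\le k$,
$$|F(x)-F(y)|_i\le a(t,\omega)|x-y|_i+b(\omega)|x-y|,\tag{2.1}$$
and $F$ is $C^k$ from the open ball into the completion of $(X,|\cdot|_{i-1})$. As multilinear maps from $|\cdot|_i$ to $|\cdot|_{i-1}$, the derivatives $D^jF(x)$, $1\le j\le k$, have norm at most $b(\omega)$, and $D^kF(x)-D^kF(y)$ has norm at most $b(\omega)|x-y|_i^\epsilon$.

Set $\kappa:=\max\{\kappa_T,\mathbb E\log a\}$. Call $\gamma$ *admissible* if $\gamma>\kappa$, $\gamma\ne0$, and $\gamma$ is not a Lyapunov exponent. Let $(\lambda^-,\lambda^+)$ be the largest open subinterval of $(\kappa,\infty)$ that contains $\gamma$ and no exponent.

Put $\mathbb R_\gamma:=\{t:\gamma t\le0\}$. A *trajectory* over $\omega$ is a map $y:\mathbb R_\gamma\to X$ with $y(t)=Z(t-s,y(s),\theta_s\omega)$ for $s\le t$. It is a forward orbit if $\gamma<0$ and a history process if $\gamma>0$.

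**Theorem 2.1** (The local stable manifold theorem). *Assume (H0)–(H3), and let $\gamma$ be admissible. There are $\alpha'>0$ and random variables $0<\beta<\rho\le1\le R$, with $1/\beta$ and $R$ tempered, such that the following holds perfectly in $\omega$.*

*The splitting $E=\mathcal U(\omega)\oplus\mathcal S(\omega)$ is defined, and $\mathcal U(\omega)\subset X$. Put*
$$(\mathcal V,\mathcal V'):=\begin{cases}(\mathcal S(\omega)\cap X,\ \mathcal U(\omega)),&\gamma<0,\\ (\mathcal U(\omega),\ \mathcal S(\omega)\cap X),&\gamma>0.\end{cases}$$
*Let $\mathcal T(\omega)$ be the set of trajectories with $\|y(t)\|\le\beta(\omega)e^{\gamma t}$ on $\mathbb R_\gamma$, and let*
$$\mathcal M(\omega):=\{Y(\omega)+y(0):y\in\mathcal T(\omega)\}.$$

*(a) Each $y\in\mathcal T(\omega)$ is determined by $y(0)$. There is a map $h:\{\xi\in\mathcal V:\|\xi\|<\rho\}\to\mathcal V'$ such that $\mathcal M(\omega)-Y(\omega)$ lies in the graph of $h$ and contains the part of the graph over $\|\xi\|\le\beta/R$. Moreover,*
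$$\|h(\xi)\|\le R\|\xi\|,\qquad |h(\xi)-h(\xi')|\le R|\xi-\xi'|,$$
$$|h(\xi)-h(\xi')|_w\le R(\|\xi\|+\|\xi'\|)^{\alpha'}|\xi-\xi'|.\tag{2.2}$$
*If $\gamma<0$, then (2.2) holds with $\|\cdot\|$ on the left. In that case the graph is a Lipschitz submanifold of $X$ of finite non-random codimension, tangent to $\mathcal S(\omega)\cap X$.*

*(b) With suprema over non-zero, respectively distinct, elements of $\mathcal T(\omega)$,*
$$\limsup_{|t|\to\infty}\frac1{|t|}\log\Big[\sup_y\frac{\|y(t)\|}{\|y(0)\|}+\sup_{y,y'}\frac{|y(t)-y'(t)|}{|y(0)-y'(0)|}\Big]\le\begin{cases}\lambda^-,&\gamma<0,\\-\lambda^+,&\gamma>0.\end{cases}$$

*(c) (Cocycle-invariance) For every $t\ge0$,*
$$U(t,\mathcal M(\omega),\omega)\subseteq\mathcal M(\theta_t\omega)\ \text{ if }\gamma<0,\qquad \mathcal M(\omega)\subseteq U(t,\mathcal M(\theta_{-t}\omega),\theta_{-t}\omega)\ \text{ if }\gamma>0.$$

*(d) Suppose a trajectory satisfies $\|y(t)\|=O(e^{\gamma't})$ for some $\gamma'\in(\lambda^-,\lambda^+)$ of the same sign as $\gamma$. Then $y(s+\cdot)\in\mathcal T(\theta_s\omega)$ for all $s\in\mathbb R_\gamma$ with $|s|$ large.*

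*(e) If (H4) also holds, the radii can be chosen so that $h$ is $C^{k,\epsilon}$, as a map into $X$ if $\gamma<0$ and into $E$ if $\gamma>0$.*

Call $Y$ *hyperbolic* if $\kappa<0$ and $0$ is not an exponent. A negative and a positive $\gamma$ in the gap around $0$ then give the local stable and unstable manifolds. They are graphs over the complementary subspaces $\mathcal S(\omega)\cap X$ and $\mathcal U(\omega)$.

**Remarks.**

(i) To recover the $C^{k,\epsilon}$ manifolds of [M-Z-Z], take $X=E=H$, all norms equal, and $T=DZ(\cdot,0,\cdot)$. Their integrability condition provides a tempered $b$. The variable $a$ may be an arbitrarily small constant, and $\kappa_T=-\infty$ by compactness.

(ii) When the norms differ, we claim regularity of the unstable manifold only in $E$, although it is a subset of $X$. Its tangency to $\mathcal U(\omega)$ is claimed only in the sense of (2.2).

*An outline of the proof of Theorem 2.1:*

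- The Green function of the linear cocycle satisfies an interpolation inequality in the weak norm (Lemma 3.1).
- Along decaying orbits, (H3) makes the remainder exponentially small in the weak norm. A fractional power of this bound absorbs all tempered constants, and (H2), (H1) then recover the stronger norms (Lemma 3.2).
- In place of a contraction argument, we solve boundary value problems on finite intervals by invariance of domain and pass to the limit (Lemma 3.3).
- Smoothness follows by comparing orbits with polynomial interpolants of neighboring orbits.

## 3. Proof of the local stable manifold theorem

By (H3), $\tau^{-1}Z(t,\tau x,\omega)\to T(t,\omega)x$ in the weak norm as $\tau\to0$. Since the unit balls are closed and $X$ is dense, (H1) and (H2) give, for $t\le1$, $x\in X$ and $v\in E$,
$$\|T(t,\omega)x\|\le a(t,\omega)\|x\|+b|x|,\qquad |T(t,\omega)v|\le a(t,\omega)|v|+b|v|_w.\tag{3.1}$$

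Write $T_{t,s}:=e^{-\gamma(t-s)}T(t-s,\theta_s\omega)$ for $t\ge s$. A *splitting along $\omega$* is a family of projections $P_s$, $s\in\mathbb R$, of rank $\dim\mathcal U$, such that $T_{t,s}P_s=P_tT_{t,s}$ and $T_{t,s}$ maps $\mathcal U_s:=P_sE$ bijectively onto $\mathcal U_t$. Denote the inverse of this bijection by $T_{s,t}$, and put
$$Q_s:=I-P_s,\qquad G_{t,s}:=\begin{cases}T_{t,s}Q_s,&t\ge s,\\-T_{t,s}P_s,&t<s.\end{cases}$$

**Lemma 3.1.** *There are $\sigma>0$ and $\vartheta\in(0,1)$ with the following property. For each $\delta>0$ there is a tempered $K$ with $K(\theta_t\omega)\le e^{\delta|t|}K(\omega)$ such that, perfectly in $\omega$, there are a splitting along $\omega$ and a number $t_*\in[0,1)$ for which, with $K_s:=K(\omega)e^{\delta|s|}$,*
$$b(\theta_s\omega)\le K_s\quad(s\in\mathbb R),\qquad \prod_{0\le i<l}a(\theta_{s+i}\omega)\le K_se^{(\gamma-\sigma)l}\quad(s\in t_*+\mathbb Z),\tag{3.2}$$
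$$|G_{t,s}v|\le K_se^{-\sigma|t-s|}|v|,\qquad |G_{t,s}v|_w\le K_se^{-\sigma|t-s|}|v|_w^\vartheta|v|^{1-\vartheta},\tag{3.3}$$
$$\mathcal U_s\subset X,\qquad \|v\|\le K_s|v|_w\quad(v\in\mathcal U_s).\tag{3.4}$$

*Proof. Step 1: the dichotomy.* Choose $\sigma_0>0$ with $[\gamma-\sigma_0,\gamma+\sigma_0]\subset(\lambda^-,\lambda^+)$. For a large constant $M\ge\sigma_0$, the suprema over $n\ge0$ of
$$e^{\sigma_0n}\|T_{n,0}|_{\mathcal S}\|,\quad e^{\sigma_0n}\|(T_{n,0}|_{\mathcal U})^{-1}\|,\quad e^{-Mn}\|T_{n,0}\|_w,\quad e^{(\sigma_0-\gamma)n}\prod_{i<n}a(\theta_i\omega)$$
are a.s. finite. Here the first two operator norms refer to $|\cdot|$ and the third to $|\cdot|_w$. For the first supremum use Theorem 1.1 and uniform boundedness. For the second use the finite-dimensional Oseledec theorem on $\mathcal U$. For the last two use Birkhoff's theorem.

Let $A$ be the maximum of $1$ and any one of these suprema. The cocycle identity bounds one of $\pm(\log A\circ\theta_1-\log A)$ above by an integrable function. By Birkhoff's theorem and Tanny's dichotomy, $A$ is tempered along $\mathbb Z$.

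Theorem 1.1 provides the $P_n$ for integer $n$. We extend them to a splitting by setting
$$P_s:=T_{s,n}T_{n,n+1}P_{n+1}T_{n+1,s},\qquad n<s<n+1.$$
Write $\lesssim$ for an inequality that holds, for every $\delta>0$, up to a factor $C(\delta,\omega)e^{\delta(|s|+|t|)}$ with $C$ measurable. Steps shorter than $1$ cost only tempered factors. Thus $|G_{t,s}v|\lesssim e^{-\sigma_0|t-s|}|v|$. For $t\ge s$ we also have
$$|T_{t,s}v|_w\lesssim e^{M(t-s)}|v|_w,\qquad |T_{t,s}v|\lesssim|v|+e^{M(t-s)}|v|_w,$$
where the second bound follows from the first by iterating (3.1).

*Step 2: interpolation.* For $t\ge s$,
$$|P_sv|=|T_{s,t}P_tT_{t,s}v|\lesssim e^{-\sigma_0(t-s)}\big(|v|+e^{M(t-s)}|v|_w\big).$$
Choose $t$ with $e^{M(t-s)}=|v|/|v|_w$, and use half of the decay to absorb $e^{\delta(t-s)}$. With $\vartheta_0:=\sigma_0/(2M)$, this gives
$$|P_sv|\lesssim|v|_w^{\vartheta_0}|v|^{1-\vartheta_0},\tag{3.5}$$
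where the implied factor now depends on $s$ alone.

For $t<s$ we have $|G_{t,s}v|\lesssim e^{-\sigma_0|t-s|}|P_sv|$. For $t\ge s$, (3.5) gives
$$|G_{t,s}v|_w\lesssim e^{M(t-s)}|Q_sv|_w\lesssim e^{M(t-s)}|v|_w^{\vartheta_0}|v|^{1-\vartheta_0}.$$
Take the geometric mean of this bound, with weight $\mu:=\sigma_0/(2M+2\sigma_0)$, and the bound $e^{-\sigma_0(t-s)}|v|$. With $\vartheta:=\mu\vartheta_0$, we obtain for all $s,t$
$$|G_{t,s}v|_w\lesssim e^{-\sigma_0|t-s|/2}|v|_w^\vartheta|v|^{1-\vartheta}.$$

*Step 3: regularity of $\mathcal U$.* Since $X$ is dense, $P_0$ maps some member of a fixed countable family of finite-dimensional subspaces of $X$ bijectively onto $\mathcal U_0$. So there is a measurable $c(\omega)<\infty$ such that every $v\in\mathcal U_0$ equals $P_0x$ for some $x$ with $\|x\|\le c(\omega)|v|$. By recurrence, $c(\theta_n\omega)$ is bounded along a sequence $n\to-\infty$.

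Let $v\in\mathcal U_s$. Along this sequence choose $x^n\in X$ with $P_nx^n=T_{n,s}v$ and $\|x^n\|\le c(\theta_n\omega)|T_{n,s}v|$. Then $\|x^n\|$ is exponentially small in $|n|$, and
$$T_{t,n}x^n=T_{t,s}v+G_{t,n}x^n,\qquad n\le t\le s.$$
The last term is exponentially small in $|n|$, uniformly in $t$. Hence $T_{s,n}x^n\to v$ in $E$. Iterating the first inequality of (3.1) gives $\limsup_n\|T_{s,n}x^n\|\lesssim|v|$. Therefore $v\in X$ and $\|v\|\lesssim|v|$. Also $|v|\lesssim|v|_w$ by (3.5).

*Step 4: perfection.* Put $\sigma:=\sigma_0/4$. We have proved (3.2)–(3.4) for a.e. $\omega$, with $t_*=0$ and a measurable constant $K^0(\omega)\ge1$. Set $K^0:=\infty$ elsewhere. If these inequalities hold at $\theta_t\omega$ with constant $K'$, they hold at $\omega$ with constant $e^{\delta|t|}K'$ and a shifted $t_*$. So we may take
$$K(\omega):=2\operatorname*{ess\,inf}_{t\in\mathbb R}e^{\delta|t|}K^0(\theta_t\omega).$$
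By Fubini's theorem, $K$ is measurable and finite on an invariant event of probability one. It satisfies $K\circ\theta_t\le e^{\delta|t|}K$, so it is tempered by Tanny's dichotomy. ∎

For $\delta<\sigma$, (3.3) identifies $\ker P_0$ with the vectors whose forward $T_{t,0}$-orbit is bounded, and $\mathcal U_0$ with those that have a bounded history. The splitting is therefore unique. It is the same for all $\gamma$ in one gap, since these spaces are monotone in $\gamma$ and the rank is fixed.

We now discretize. Fix
$$\delta:=\alpha\vartheta\epsilon\min\{\sigma,|\gamma|\}/20,$$
with $\epsilon=1$ if (H4) is not assumed. The letters $C,c$ denote non-random positive constants.

Apply Lemma 3.1 with $\delta/2$ and fix $\omega$. List $(t_*+\mathbb Z)\cup\{0\}$ increasingly as $(t_n)$, with $t_0=0$; then $|t_n-n|\le1$. For $n,n+1\in\mathbb Z_\gamma:=\mathbb Z\cap\mathbb R_\gamma$, put
$$F_n(x):=e^{-\gamma t_{n+1}}Z(t_{n+1}-t_n,\,e^{\gamma t_n}x,\,\theta_{t_n}\omega).$$
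At most one of these steps is shorter than $1$. From now on an index $n$ on $T,G,P,Q,\mathcal U$ stands for $t_n$.

Rename $CK^2$ as $K$, for a large $C$, and let $K_n:=Ke^{\delta|n|}$. Then (3.3) and (3.4) hold with integer indices. There are numbers $a_n$ with $a_j\cdots a_{n-1}\le K_je^{-\sigma(n-j)}$ such that, whenever $\|x\|,\|y\|\le r\le1/K$,
$$\|F_nx\|\le a_n\|x\|+K_n|x|,\qquad |F_nx-F_ny|\le a_n|x-y|+K_n|x-y|_w.\tag{3.6}$$
For the same $x,y$, the remainder $\mathbf e:=F_nx-F_ny-T_{n+1,n}(x-y)$ satisfies
$$|\mathbf e|\le K_n|x-y|,\qquad |\mathbf e|_w\le K_nr^\alpha e^{-\alpha|\gamma n|}|x-y|.\tag{3.7}$$

For a sequence $z$ on an interval $I\subseteq\mathbb Z_\gamma$, put $[z]_m:=\sup_{n\in I}K_n^m|z_n|$. We will use repeatedly that $K_n^m\le e^{\sigma|n-j|/2}K_j^m$ for $0\le m\le9$.

**Lemma 3.2.** *Let $r:=cK^{-4/(\alpha\vartheta)}$ with $c$ small. Let $I\subseteq\mathbb Z_\gamma$ have endpoints $n_0<n_1$, one of which may be infinite. Suppose that, on $I$,*
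$$x_{n+1}=F_nx_n,\qquad y_{n+1}=F_ny_n+f_{n+1},\qquad \|x_n\|,\|y_n\|\le r.$$
*Put $z:=x-y$ and*
$$N_m:=K_{n_0}^m|Q_{n_0}z_{n_0}|+K_{n_1}^m|P_{n_1}z_{n_1}|+[f]_m.$$
*Here and below, terms at an infinite endpoint are omitted. Then*
$$[z]_m\le CN_{m+3},\qquad 0\le m\le5.\tag{3.8}$$
*Moreover, for $m=0,1$,*
$$K_n^m\|x_n\|\le C_1\Big(K_{n_0}^{m+2}\|Q_{n_0}x_{n_0}\|+\sup_{j\le n}K_j^{m+2}|x_j|\Big),\tag{3.9}$$
*and this inequality requires $\|x_j\|\le r$ only for $j<n$.*

*Proof.* Let $\mathbf e_{n+1}:=F_nx_n-F_ny_n-T_{n+1,n}z_n$. Solving forward for $Qz$ and backward for $Pz$ gives
$$z_n=T_{n,n_0}Q_{n_0}z_{n_0}+T_{n,n_1}P_{n_1}z_{n_1}+\sum_{n_0<j\le n_1}G_{n,j}(\mathbf e_j-f_j).\tag{3.10}$$
At an infinite endpoint the boundary term vanishes in the limit, since $z$ is bounded and $\delta<\sigma$.

By (3.7),
$$|\mathbf e_{j+1}|_w^\vartheta|\mathbf e_{j+1}|^{1-\vartheta}\le K_jr^{\alpha\vartheta}e^{-\alpha\vartheta|\gamma j|}|z_j|.$$
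Our choice of $\delta$ ensures that $K_j^{m+4}e^{-\alpha\vartheta|\gamma j|}\le K^{m+4}$. Hence (3.3) and (3.10) yield
$$W:=\sup_nK_n^{m+2}|z_n|_w\le CN_{m+3}+CK^{m+4}r^{\alpha\vartheta}[z]_0.$$

Iterating the second inequality of (3.6) gives
$$|z_n|\le K_{n_0}e^{-\sigma(n-n_0)}|z_{n_0}|+C\sum_{n_0\le j<n}e^{-\sigma(n-j)}\big(K_j^2|z_j|_w+K_j|f_{j+1}|\big).$$
By (3.4), $|z_{n_0}|\le2K_{n_0}|Q_{n_0}z_{n_0}|+K_{n_0}|z_{n_0}|_w$. Therefore
$$[z]_m\le C(N_{m+2}+W)\le CN_{m+3}+CK^{m+4}r^{\alpha\vartheta}[z]_0.$$
Choose $c$ so that $CK^4r^{\alpha\vartheta}\le1/2$. Since $[z]_0$ is finite, the case $m=0$ of (3.8) follows. The other cases follow from $K^mN_3\le N_{m+3}$.

For (3.9), iterate the first inequality of (3.6) and use $\|x_{n_0}\|\le2K_{n_0}\|Q_{n_0}x_{n_0}\|+K_{n_0}|x_{n_0}|$. ∎

Let $\pi$ be the projection onto $\mathcal V$, so that $\pi=Q_0$ if $\gamma<0$ and $\pi=P_0$ if $\gamma>0$. By (3.3) and (3.4), $\|\pi x\|\le3K^2\|x\|$.

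**Lemma 3.3.** *Let $\rho:=cK^{-5}r$ with $c$ small. For every $\xi\in\mathcal V$ with $\|\xi\|\le\rho$, there is exactly one orbit $x(\xi)$ of $(F_n)$ on $\mathbb Z_\gamma$ with $\pi x_0=\xi$ and $\sup_n\|x_n\|\le r$. For $m=0,1$,*
$$\sup_nK_n^m\|x_n(\xi)\|\le CK^{m+5}\|\xi\|,\qquad [x(\xi)-x(\xi')]_m\le CK^{m+3}|\xi-\xi'|.\tag{3.11}$$

*Proof.* Uniqueness and (3.11) follow from Lemma 3.2, since $0$ is an orbit.

For existence, first let $I$ be the interval with endpoints $0$ and $N\in\mathbb Z_\gamma$. We look for an orbit with $Q_{n_0}x_{n_0}=\xi_0$ and $P_{n_1}x_{n_1}=\xi_1$, where the datum at the endpoint $0$ is $\xi$ and the other datum is zero.

Let $O$ be the set of $(\tau,\eta)\in(-2,2)\times\mathcal U_{n_0}$ whose orbit, started from $x_{n_0}=\tau\xi_0+\eta$, exists on $I$ and satisfies
$$\sup_n\|x_n\|\le r,\qquad [x]_2<r/(2C_1).$$
By (3.9) and induction, the second bound up to time $n$ implies the first up to time $n$. By (3.6), $F_n$ is $|\cdot|$-Lipschitz on the ball $\|x\|\le r$. Another induction on $n$ now shows that $O$ is open, and that the orbit depends $|\cdot|$-continuously on $(\tau,\eta)\in O$.

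The continuous map
$$\Phi:O\to\mathbb R\times\mathcal U_{n_1},\qquad \Phi(\tau,\eta):=(\tau,P_{n_1}x_{n_1}),$$
is injective by (3.8). By invariance of domain, $\Phi(O)$ is open. So the set of $\tau\in[0,1]$ with $(\tau,\tau\xi_1)\in\Phi(O)$ is relatively open, and it contains $0$.

This set is also closed. Indeed, (3.8) gives $[x]_2\le CK^5\rho\le r/(4C_1)$ for the corresponding orbits. Their parameters $\eta$ are thus bounded in a finite-dimensional space, and the same induction shows that any limit of the parameters lies in $O$. The set therefore contains $1$, and we obtain a solution $x^N$.

By (3.8), $[x^N]_5\le CK^8\rho$. Let $|N'|>|N|$. On $I$, the difference $x^{N'}-x^N$ has zero datum at $0$, and its datum at $N$ has norm at most $2K_N|x^{N'}_N|$. So (3.8) gives
$$[x^{N'}-x^N]_0\le CK^8\rho K_N^{-1}\longrightarrow0\qquad(|N|\to\infty).$$
Thus each $x^N_n$ converges in $E$. The limit lies in the closed $r$-ball of $X$, and it is an orbit by (3.6). ∎

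**Proof of Theorem 2.1.** Put
$$h(\xi):=x_0(\xi)-\xi,\qquad \beta:=\rho/(4K^2),\qquad R:=CK^{11},\qquad \alpha':=\alpha\vartheta.$$

*(a)* Between grid times define $y(t,\xi):=Z(t-t_n,e^{\gamma t_n}x_n(\xi),\theta_{t_n}\omega)$. This is a trajectory. By (H1), (H2) and (3.11) with $m=1$,
$$\|y(t,\xi)\|\le CK^6e^{\gamma t}\|\xi\|,\qquad |y(t,\xi)-y(t,\xi')|\le CK^4e^{\gamma t}|\xi-\xi'|.\tag{3.12}$$
Hence $y(\cdot,\xi)\in\mathcal T(\omega)$ when $\|\xi\|\le\beta/R$. Conversely, if $y\in\mathcal T(\omega)$ then $\|\pi y(0)\|<\rho$, and uniqueness in Lemma 3.3 gives $y=y(\cdot,\pi y(0))$.

The first two bounds on $h$ follow from (3.11). At $n=0$, formula (3.10) reads
$$h(\xi)-h(\xi')=\sum_jG_{0,j}\mathbf e_j.$$
Apply (3.7) with $r$ replaced by the supremum $r'$ of the $X$-norms along the two orbits. The weak norm of the sum is then at most $CK^5(r')^{\alpha\vartheta}|\xi-\xi'|$. Since $r'\le CK^5(\|\xi\|+\|\xi'\|)$, this proves (2.2). For $\gamma<0$, (3.4) gives the version with $\|\cdot\|$.

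*(c)* We have $\beta=cK^{-7-4/(\alpha\vartheta)}$. By the choice of $\delta$, $\beta(\theta_s\omega)\ge e^{\gamma s}\beta(\omega)$ for $s\in\mathbb R_\gamma$. So $y\in\mathcal T(\omega)$ implies $y(s+\cdot)\in\mathcal T(\theta_s\omega)$, which gives both inclusions.

*(d) and (b)* Intersect the invariant events belonging to $\gamma$ and to all rationals of the same sign in $(\lambda^-,\lambda^+)$. Let $\gamma_1,\gamma_2$ be two of these rates, with trajectory sets $\mathcal T_1,\mathcal T_2$. Suppose that $\|y(t)\|\le Ae^{\gamma_1t}$. We claim that $y(s+\cdot)\in\mathcal T_2(\theta_s\omega)$ for $s\in\mathbb R_\gamma$ with $|s|\ge s_0(A,\omega)$.

If $|\gamma_2|\le|\gamma_1|$, this follows from temperedness. Otherwise, note that the projection of $y(s)$ onto $\mathcal V(\theta_s\omega)$ is exponentially small in $|s|$. By (3.12), for large $|s|$ the $\gamma_2$-trajectory with this datum lies in both $\mathcal T_1(\theta_s\omega)$ and $\mathcal T_2(\theta_s\omega)$. As $y(s+\cdot)$ also lies in $\mathcal T_1(\theta_s\omega)$, the two trajectories coincide. This proves the claim, and (d) follows.

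Now take $\gamma_1=\gamma$ and $A=\beta(\omega)$. Use (3.12) for $\gamma$ up to $|t|=s_0$, and for $\gamma_2$ afterwards. The bracket in (b) is then $O(e^{\gamma_2t})$. Let $\gamma_2\to\lambda^-$ if $\gamma<0$, and $\gamma_2\to\lambda^+$ if $\gamma>0$.

*(e)* In this part constants may depend on $\omega$ and $k$. In the setting of Lemma 3.2 with $I=\mathbb Z_\gamma$, iterating (2.1) and using (3.8) with $m=2$ gives
$$\sup_n|z_n|_i\le C\Big(\|\pi z_0\|+\sup_nK_n^5|f_n|_i\Big),\qquad 0\le i\le k.\tag{3.13}$$
Because of the rescaling, the derivatives of $F_n$ of orders $2,\dots,k$, and the Hölder constant of $D^kF_n$, are at most $CK_ne^{-\epsilon|\gamma n|}$ in the sense of (H4).

Let $\xi+\tau v$ lie in the domain of $h$ for $0\le\tau\le k+1$. Write $\Delta^jx_n$ for the $j$-th forward difference at $\tau=0$, with step $1$, of $\tau\mapsto x_n(\xi+\tau v)$. We claim that
$$\sup_n|\Delta^jx_n|_{k+1-j}\le C\|v\|^{\min\{j,\,k+\epsilon\}},\qquad 1\le j\le k+1.\tag{3.14}$$
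For $j=1$ this is (3.13). Suppose it holds up to some $j\le k$, and put $i:=k+1-j$. Consider the interpolating polynomials
$$p_n(\tau):=\sum_{l=0}^j\binom\tau l\Delta^lx_n,\qquad 0\le\tau\le j+1.$$
By (3.11), $\|p_n(\tau)\|<r$ if the constant in $\rho$ is small enough, depending on $k$. By induction, $|p_n^{(l)}(\tau)|_i\le C\|v\|^l$ for $1\le l\le j$.

Let $g_n:=F_n\circ p_n$. The function $p_{n+1}-g_n$ vanishes at $0,\dots,j$, and $\Delta^{j+1}p_{n+1}=0$. So $y_n:=p_n(j+1)$ satisfies $y_{n+1}=F_ny_n+f_{n+1}$ with
$$f_{n+1}=-\Delta^{j+1}g_n.$$
Thus $|f_{n+1}|_{i-1}$ is at most the oscillation of $g_n^{(j)}$ on $[0,j+1]$.

By the chain rule, $g_n^{(j)}$ is a sum of terms $D^lF_n(p_n)(p_n^{(j_1)},\dots,p_n^{(j_l)})$ with $j_1+\dots+j_l=j$. Varying the base point gains a factor $\|v\|$, or $\|v\|^\epsilon$ if $l=k$. Varying an argument gains a factor $\|v\|$, and contributes only when $l\ge2$, since $p_n^{(j)}$ is constant. Hence
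$$|f_{n+1}|_{i-1}\le CK_ne^{-\epsilon|\gamma n|}\|v\|^{\min\{j+1,\,k+\epsilon\}}.$$
Finally, $z:=x(\xi+(j+1)v)-y$ equals $\Delta^{j+1}x$, and $\pi z_0=0$. Since $6\delta\le\epsilon|\gamma|$, (3.13) gives (3.14) for $j+1$.

In particular, the $(k+1)$-th differences of $h$ with increment $v$ are uniformly $O(\|v\|^{k+\epsilon})$ in $E$. By Marchaud's theorem in Banach spaces [J-Z], a bounded map on an open ball with this property is $C^{k,\epsilon}$. For $\gamma<0$, the values of $h$ lie in the finite-dimensional space $\mathcal U(\omega)\subset X$, so $h$ is $C^{k,\epsilon}$ into $X$. ∎

## 4. The local stable manifold theorem for hyperbolic and parabolic spde's

In this section $\theta$ is the Wiener shift. Given $\mu>0$, let $z_i$ be the stationary solution of $dz_i=-\mu z_i\,dt+dW_i$, and put $z:=\sum_i\sigma_iz_i$, where the $\sigma_i$ are the noise coefficients. We work with $v:=e^{-z}u$. This change of variable and its inverse have tempered norms, so exponential rates are unchanged.

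### (a) Quasilinear hyperbolic systems: linear noise

On the torus $\mathbb T^d$, consider the system
$$du+\Big[\sum_{j=1}^dA_j(u)\partial_ju+\chi u-\mathcal Ku\Big]dt=\sum_{i=1}^l\sigma_iu\circ dW_i.\tag{4.1}$$
Here the $A_j(u)$ are symmetric matrices depending linearly on $u$, and $\chi>0$. The operator $\mathcal K$ is an integral operator with a smooth matrix kernel, and the $\sigma_i$ are smooth real functions. A damped Burgers equation with zero viscosity is a special case.

**Theorem 4.1.** *Let $s>1+d/2$ be an integer. The Lyapunov spectrum of (4.1) at $Y=0$ is discrete in $(-\chi,\infty)$. For each non-zero $\gamma>-\chi$ outside the spectrum, and $\mu$ small, assertions (a)–(d) of Theorem 2.1 hold with $X=H^s$, $E=H^1$ and $|\cdot|_w=\|\cdot\|_{L^2}$. If $s\ge2+k(k+d+2)$, then (e) holds with $\epsilon=1$.*

In particular, the initial data in a random submanifold of $H^s$ of finite codimension give global, exponentially decaying classical solutions.

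*Proof.* The equation for $v$ is
$$\partial_tv=(\mu z-\chi)v+e^{-z}\mathcal K(e^zv)-B(v,v),\qquad B(v,v'):=e^z\sum_jA_j(v)(\partial_jv'+v'\partial_jz).$$
For each $\omega$ it has a unique local solution in $H^s$, which persists while its $H^s$ norm is bounded [K]. Let $T$ be the cocycle of the linear part.

We write $\Gamma$ for random variables of the form $C\exp(C\sum_i\sup_{0\le t\le1}|z_i(\theta_t\omega)|)$, where $C$ may vary and may depend on $\mu$. By Gaussian tail bounds, $\Gamma$ is integrable and $e^\Gamma$ is tempered. Put
$$q:=\mu\|z\|_\infty+2\sqrt\mu-\chi,\qquad\text{so that}\qquad\mathbb Eq\le-\chi+C\sqrt\mu,$$
with the last constant independent of $\mu$.

For $t\le1$, while two solutions $v,v'$ have $H^s$ norm at most $1/\Gamma$, we have
$$\tfrac d{dt}\|w\|_{H^m}\le q\|w\|_{H^m}+\Gamma\|w\|_{L^2},\tag{4.2}$$
both for $w=v-v'$ with $0\le m\le s-1$, and for $w=v$ with $m=s$. The terms in the energy identity are bounded as follows.

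- Multiplication by $\mu z$ contributes $\mu\|z\|_\infty\|w\|_{H^m}$ and, if $m\ge1$, a commutator $\Gamma\|w\|_{H^{m-1}}$. By interpolation, the latter is at most $\sqrt\mu\|w\|_{H^m}+\Gamma\|w\|_{L^2}$.
- The operator $\mathcal K$ contributes $\Gamma\|w\|_{L^2}$.
- By symmetry of the $A_j$ and the Sobolev product and commutator estimates, $B$ contributes $\Gamma(\|v\|_{H^s}+\|v'\|_{H^s})\|w\|_{H^m}$. This is at most $\sqrt\mu\|w\|_{H^m}$ in the stated range.

Data of norm at most $e^{-\Gamma}$ therefore stay in this range up to time $1$. Integrate (4.2), first for $m=0$ and then for general $m$. This gives (H1), (H2) and (2.1) for Sobolev norms of order at most $s-1$, with
$$a=\exp\int_0^1q(\theta_t\omega)\,dt,\qquad b=e^\Gamma.$$
Hypothesis (H0) is immediate. Hypothesis (H3), with $\alpha=1$, follows from Duhamel's formula and
$$\|B(v,v)-B(v',v')\|_{L^2}\le\Gamma(\|v\|_{H^s}+\|v'\|_{H^s})\|v-v'\|_{H^1}.$$

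The unit ball of $H^1$ is totally bounded in $L^2$. By iterating (3.1), its image under $T(n,\omega)$ is covered by finitely many balls of radius $3\prod_{i<n}a(\theta_i\omega)$. Hence $\kappa\le-\chi+C\sqrt\mu$, which is less than $\gamma$ for small $\mu$.

For (H4), let $|\cdot|_i$ be the $H^m$ norm with $m=1+i(k+d+2)\le s-1$. The equation linearized along $v$ is well posed in every $H^{m'}$, $0\le m'\le s-1$, with bound $e^\Gamma$. The first variation with respect to the initial datum solves this equation. Each higher variation solves it with zero datum and a source that is a sum of values of $B$ on lower variations.

For $m'>1+d/2$, $B$ maps $H^{m'}\times H^{m'}$ to $H^{m'-1}$. So for $i\ge1$ and $j\le k+1$, induction bounds the $j$-th variation in $H^{m-j+1}$ by $e^\Gamma$ times the product of the $H^m$ norms of its directions. The remainder in its first-order expansion solves an equation of the same form, with a source quadratic in the increment, at the cost of one more derivative. The variations are therefore the derivatives of the solution map into $H^{m-k-d-2}$. This proves (H4) with $\epsilon=1$. ∎

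### (b) Stochastic reaction-diffusion equations: general dissipative nonlinearity

On a smooth bounded domain $\mathcal D\subset\mathbb R^d$, with Dirichlet boundary conditions, consider
$$du=[\nu\Delta u+f(u)]\,dt+\sum_{i\ge1}\sigma_iu\,dW_i,\tag{4.3}$$
where $\nu>0$ and $\sum_i\|\sigma_i\|_{H^s}<\infty$ for some $s>2+d/2$. Let $f\in C^1(\mathbb R)$ satisfy, for some $c>0$, $p>2$ and $\alpha\in(0,1]$,
$$f'\le c,\qquad xf(x)\le c-c^{-1}|x|^p,\tag{4.4}$$
$$|f'(x)-f'(y)|\le c(1+|x|)^c|x-y|^\alpha\qquad(|x-y|\le1).\tag{4.5}$$

**Theorem 4.2.** *Let $Y$ be any stationary point of (4.3) in $L^2(\mathcal D)$. Its Lyapunov spectrum is discrete. For each $\gamma\ne0$ outside the spectrum, assertions (a)–(d) of Theorem 2.1 hold with $X=E=L^2(\mathcal D)$. The resulting Lipschitz manifolds are tangent in $L^2$ to the Oseledec subspaces.*

*Proof.* Take $\mu=1$. Let $\Gamma$ now denote variables of the form $C\exp(C\sup_{|t|\le1}\|z(\theta_t\omega)\|_{C^2})$. Then
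$$\partial_tv=\mathcal L_tv+c_tv+e^{-z}f(e^zv),\qquad \mathcal L_t:=\nu\Delta+2\nu\nabla z\cdot\nabla,$$
where $c_t:=\nu\Delta z+\nu|\nabla z|^2+z-\frac12\sum_i\sigma_i^2$.

Bounded data give global solutions. The difference $w$ of two solutions satisfies
$$\partial_tw=\mathcal L_tw+Vw,\qquad V\le\Gamma\quad(0\le t\le1).$$
So the solution maps extend to a Lipschitz cocycle on $L^2$. Comparison with $\dot y=\Gamma-\Gamma^{-1}y^{p-1}$ bounds every solution in $L^\infty$ after one unit of time, uniformly in the datum. Writing $Y$ again for the transformed stationary point, we get $\sup_{0\le t\le1}\|Y(\theta_t\omega)\|_\infty\le\Gamma$.

Let $T$ be the linear cocycle with the bounded potential $V_0:=c_t+f'(e^zY)$. It is compact at positive times. Let $\Pi_t$ be the Dirichlet evolution of $\mathcal L$ from time $0$. It is positive and sub-Markov, with $L^1$ norm at most $\Gamma$ for $t\le1$. Taking a multiple of the $L^1$ norm as $|\cdot|_w$, we obtain (H0) and $\|w(t)\|_{L^1}\le e^\Gamma\|w(0)\|_{L^1}$.

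For any $N$, the energy estimate and Nash's inequality give
$$\tfrac d{dt}\|w\|_{L^2}^2\le-2N\|w\|_{L^2}^2+\Gamma\|w\|_{L^1}^2.$$
This proves (H1) and (H2) with $a=e^{-N}$ and $b=e^\Gamma$.

By density it suffices to check (H3) for data $Y+x$ and $Y+y$ with $x,y\in C_c^\infty(\mathcal D)$. Fix $\omega$, $t\le1$ and $\zeta\in\mathcal D$. Let $\eta_\tau$ be the diffusion with generator $\mathcal L_{t-\tau}$, started at $\zeta$ and killed at the boundary, and let $\mathbf E$ denote its expectation. The Feynman–Kac formula gives
$$[w(t)-T(t,\omega)(x-y)](\zeta)=\mathbf E\Big[(x-y)(\eta_t)\Big(e^{\int_0^tV(t-\tau,\eta_\tau)d\tau}-e^{\int_0^tV_0(t-\tau,\eta_\tau)d\tau}\Big)\Big].$$

Put $\varphi:=(x^2+y^2)^{1/2}$ and $M_\tau:=(\Pi_{t-\tau}\varphi)(\eta_\tau)$, which is a martingale. At $(t-\tau,\eta_\tau)$ both solutions are within $e^\Gamma M_\tau$ of the stationary one. The difference of the exponentials is therefore at most $e^\Gamma(\sup_\tau M_\tau)^\alpha$ in absolute value. To see this, use (4.5) when the supremum is small, and $V,V_0\le\Gamma$ otherwise.

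By the Cauchy–Schwarz and Doob inequalities, the left side is bounded in absolute value by
$$e^\Gamma\big(\Pi_t(x-y)^2\big)^{1/2}\big(\Pi_t\varphi^2\big)^{\alpha/2}(\zeta).$$
Integrating over $\mathcal D$ and using Hölder's inequality gives (H3). Thus Theorem 2.1 applies.

It remains to check tangency in $L^2$ when $\gamma>0$. Since $\Pi_1$ maps $L^2$ to $L^\infty$, (3.12) at time $-1$ gives $\|h(\xi)-h(\xi')\|_\infty\le C(\omega)\|\xi-\xi'\|_{L^2}$. Interpolating with (2.2) completes the proof. ∎

**Remarks.**

(i) Theorem 4.2 covers $f(u)=u(1-|u|^r)$ for every $r>0$ in every dimension, with no moment condition on $Y$. Theorem 4.3 of [M-Z-Z], which asserts $C^1$ manifolds, assumes $r<4/d$ and $\mathbb E\log^+\|Y\|_{L^2}<\infty$.

(ii) The conjecture in [M-Z-Z] asks for Lipschitz manifolds without (4.5). We do not settle it in that generality. The next section shows that it cannot be deduced from a theorem about arbitrary $C^1$ cocycles.

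## 5. Necessity of the hypotheses

### (a) The contraction rate

The restriction $\gamma>\mathbb E\log a$ is needed even for the iterates of a single compact map. Take $X=E=L^2(\mathbb R)$ and $|v|_w:=\|e^{-|\cdot|}v\|_{L^2}$. For $a_0>0$ and $g\in C_c^\infty(\mathbb R)$ with $|g|=1$, define
$$F(x):=a_0|x|\,g(\cdot-\log|x|),\qquad F(0):=0.$$
Differentiating in $|x|$ gives (H3) with $T=0$ and $\alpha=1$. It also gives (H1) and (H2) with $a=a_0(1+|g'|^2)^{1/2}$, which can be arbitrarily close to $a_0$. But $|F^nx|=a_0^n|x|$. So no non-zero orbit is $O(e^{\gamma n})$ for $\gamma<\log a_0$, although $\mathcal S=E$.

### (b) The tempered Hölder bound

One might hope to weaken the power $\alpha$ in (H3), or to dispense with temperedness of $b$. Counterexamples for $C^1$ diffeomorphisms are due to Pugh [P] and to Bonatti, Crovisier and Shinohara [B-C-S]. We determine exactly which *random* moduli of continuity suffice. The exchange of Oseledec directions in the proof goes back to Mañé and Bochi [B].

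Let $m:\Omega\times[0,\infty)\to[0,1]$ be measurable, with $m(\omega,\cdot)$ continuous, concave, non-decreasing and zero at $0$. Let $\mathfrak V(m)$ be the class of random $C^1$ vector fields $V$ on $\mathbb R^2$ with $V(\omega,0)=0$, with $DV$ uniformly bounded, and with
$$\|DV(\omega,x)-DV(\omega,y)\|\le m(\omega,|x-y|).$$
Each such field generates a cocycle through $\dot x=V(\theta_t\omega,x)$. Consider the condition
$$\bar m(\omega,r):=\int_0^1m(\theta_t\omega,r)\,dt\le b(\omega)r^\alpha\quad(r>0),\quad\text{for some }\alpha\in(0,1]\text{ and some tempered }b.\tag{5.1}$$

**Theorem 5.1.** *Let $\theta$ be aperiodic. If (5.1) holds, Theorem 2.1 applies to every $V\in\mathfrak V(m)$.*

*If (5.1) fails, let $\varrho$ be any positive function decreasing to $0$. Then there is a divergence-free $V\in\mathfrak V(m)$, smooth in $x$, for which $0$ is hyperbolic with exponents $\pm\lambda$, and a.s. no non-zero solution is $O(\varrho(|t|))$ in either direction of time.*

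*Proof.* Gronwall's inequality and concavity give $\|DU(t,x,\omega)-DU(t,0,\omega)\|\le C\bar m(\omega,|x|)$ for $t\le1$. This proves the first assertion.

Suppose now that (5.1) fails. Enlarging $\varrho$, we may assume that $\varrho(t+1)\ge\varrho(t)/2$.

*Step 1: times at which the modulus is large.* For each $\eta\in(0,1)$ there are a.s. arbitrarily large integers $L$ and times $t$ with
$$|t|\le L,\qquad \bar m(\theta_t\omega,e^{-L/\eta})\ge e^{-\eta L}.\tag{5.2}$$
Otherwise $b:=\max\{1,\sup_rr^{-\eta^2}\bar m(\cdot,r)\}$ would satisfy $\log b(\theta_t\omega)\le C(\omega)+\eta|t|$ with positive probability. By ergodicity and Tanny's dichotomy, $b$ would be tempered, and (5.1) would hold.

*Step 2: a stationary selection.* Let $J$ be rotation by $\pi/2$. Let $\Theta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Choose $C_0\ge1$ bounding the first two derivatives of $x\mapsto\Theta(|x|)Jx$.

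Put $\eta_j:=2^{-j-4}$ and $L_0^+:=0$. For $j\ge1$, choose successively $s_j\ge0$, $L_j^-$ and $L_j^+$ such that
$$j\varrho(s_j)\le e^{-L_{j-1}^+/\eta_{j-1}},\qquad \eta_jL_j^-\ge L_{j-1}^++s_j+j+\log(4C_0),$$
and such that, with probability at least $3/4$, (5.2) holds for $\eta=\eta_j$ and some $L\in[L_j^-,L_j^+]$.

An aperiodic ergodic flow has measurable cross-sections with arbitrarily large minimal return time [Rud]. Use one to cut the time axis into stationary blocks, so long that $0$ is more than $7L_j^+$ from their ends with probability at least $3/4$. In each block place a grid of mesh $1$, starting from its left end.

Call $(t,L)$ a *candidate of level $j$* if $t$ is a grid point, $L\in[L_j^-,L_j^+]$ is an integer, the interval $[t-5L,t+5L]$ lies inside the block, and
$$\int_t^{t+2}m(\theta_s\omega,r)\,ds\ge e^{-\ell},\qquad\text{where }r:=e^{-L/\eta_j},\quad \ell:=\eta_jL.$$
In each block, select candidates with disjoint intervals greedily, by decreasing $L$ and then from left to right.

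With probability at least $1/2$ some candidate has $|t|\le2L$, and then some selected pair has $|t|\le12L$. By stationarity, the expected number of selected pairs with $L\le t\le2L$ is at least $1/48$. There is at most one such pair, since its interval contains $0$. So one exists with probability at least $1/48$.

*Step 3: the vector field.* To each selected pair attach the tent function $s\mapsto(\ell-\operatorname{dist}(s,[t,t+2]))^+$. By disjointness, the probability that the support of a tent of level $j$ meets $[-A,A]$ is at most $\eta_j+A/L_j^-$. These bounds are summable, so the tents are a.s. locally finite.

Let $\psi$ be the maximum of all the tents. It is stationary and $1$-Lipschitz, so $\psi(s)=o(|s|)$. Also $\lambda:=\mathbb P(\psi(0)=0)\ge1/2$. Define
$$V(\theta_s\omega,x):=\big[\psi'(s)S+1_{\{\psi(s)=0\}}H\big]x-\sum_{(t,L)}\zeta_{t,L}(s)\,\Theta(|x|/r)Jx.$$
Here $\psi'$ is the right derivative, the sum runs over the selected pairs of all levels, and
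$$S:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad H:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \zeta_{t,L}(s):=2\arctan(e^{-2\ell})\,\frac{1_{[t,t+2]}(s)\,m(\theta_s\omega,r)}{\int_t^{t+2}m(\theta_u\omega,r)\,du}.$$
On the exceptional invariant null set put $V:=0$.

We have $\zeta_{t,L}(s)\le2e^{-\ell}m(\theta_s\omega,r)$. By concavity, $m(\cdot,r)\min\{1,r'/r\}\le m(\cdot,r')$ for all $r'$. So level $j$ contributes at most $4C_0e^{-\ell}m\le e^{-j}m$ to the modulus of $DV$. Hence $V\in\mathfrak V(m)$ and $\|DV\|\le3$. Each term of $V$ is divergence-free.

Write $x=e^{\psi S}(y_+e_++y_-e_-)$ with $e_\pm:=(1,\pm1)$. The linearized equation at $0$ becomes
$$\dot y_\pm=\pm1_{\{\psi=0\}}y_\pm.$$
Its Lyapunov exponents are therefore $\pm\lambda$.

*Step 4: no solution decays.* Let $\mathcal A_j$ be the event that a selected pair of level $j$ has $L\le t\le2L$, and that no tent of higher level meets $[0,7L_j^+]$. Then $\liminf_j\mathbb P(\mathcal A_j)\ge1/48$. So infinitely many $\mathcal A_j$ occur with positive probability.

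On that event, suppose that a non-zero solution satisfies $|x(s)|\le C\varrho(s)$ for $s\ge0$. Take a large $j$ for which $\mathcal A_j$ occurs. After time $s_j$, the solution is too small to feel the non-linear terms of lower levels. On $[s_j,t+5L]$ it therefore follows the linear equation, except during $[t,t+2]$.

On $[t,t+2]$ we have $\psi=\ell$, and $|x(t)|\ge e^{-6L}|x(0)|\ge2r$. So the solution is rotated through the angle $-2\arctan e^{-2\ell}$. This rotation sends $e^{\ell S}e_+$ to $e^{\ell S}e_-$ and has determinant $1$. Consequently $y_+(t+2)=-y_-(t)$.

Since $s_j=o(L)$ as $j\to\infty$, Birkhoff's theorem gives
$$|y_+(t)|=e^{\lambda t+o(L)}|y_+(s_j)|,\qquad |y_+(t+5L)|=e^{\lambda(5L-t)+o(L)}|y_-(s_j)|.$$
Both left sides are at most $e^{o(L)}$, because $x$ is bounded and $\psi(s)=o(s)$. Hence $|x(s_j)|\le e^{-\lambda L+o(L)}$. This contradicts $|x(s_j)|\ge e^{-3s_j}|x(0)|$.

The absence of non-zero $O(\varrho)$ solutions is invariant under $\theta$, so it has probability one. For negative times the argument is the same, using pairs with $-2L\le t\le-L$ and the identity $y_-(t)=-y_+(t+2)$. ∎
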